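\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sone}{{\bf S}^1}
\newcommand{\SEtwo}{{\bf SE}(2)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\vspace{1ex}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\title{Hypermeander of localized waves in two-component reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Waves in planar reaction-diffusion media are sometimes seen to wander erratically, although the medium is uniform and free of noise. This motion, called hypermeander, is usually attributed to Euclidean symmetry: chaotic changes in the shape of a wave should make its position behave like a Brownian motion. The mechanism is well understood for finite-dimensional skew products, but its presence in the partial differential equations has been an assumption. In this paper, we prove that it occurs for localized waves. For an open set of homogeneous and isotropic two-component systems on the plane, including systems with polynomial kinetics, there is an attracting family of waves whose position converges under diffusive scaling to a non-degenerate planar Brownian motion. One component is not enough. More generally, we show that two-component systems realize every smooth Euclidean skew product over a closed manifold, up to rescaling and an arbitrarily small error.
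\end{abstract}

\section{Introduction}

Simulations of excitable and oscillatory media show that a planar wave can rotate rigidly, trace out a flower-like pattern, or follow a path with no apparent regularity \cite{DEKC,Win}. The last regime is known as {\it hypermeander}. The models in question are reaction-diffusion systems
\begin{equation}
\frac{\partial u}{\partial t}=D\Delta u+f(u),\qquad x\in\R^2,
\label{rd}
\end{equation}
where $u$ is a vector of concentrations, $D$ is a constant diagonal matrix and $f$ describes the kinetics. Since (\ref{rd}) contains neither noise nor inhomogeneities, any irregular motion has to be generated by the wave itself.

The accepted explanation rests on the invariance of (\ref{rd}) under the group $\SEtwo$ of planar rotations and translations. Following Barkley \cite{Bar}, one separates the shape of the wave from its orientation and position. The shape evolves autonomously and drives the group variables; for localized waves this reduction was justified by Sandstede, Scheel and Wulff \cite{SSW}. Biktashev and Holden \cite{BH} proposed that a chaotic attractor for the shape turns the position into a {\it deterministic Brownian motion}. The corresponding limit theorems have been proved for large classes of skew products \cite{FMT,GM16,NMA}. Local bifurcations which could lead to such skew products are studied in \cite{AMN}, and further predictions are made in \cite{GM13}.

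These results take the chaotic skew product as given. To our knowledge, no system of the form (\ref{rd}), with any number of components, has been proved to support a wave which performs deterministic Brownian motion. The closest results for partial differential equations are of two kinds. On the line, Chirilus-Bruckner, van Heijster and Rademacher \cite{CHR} obtain Shil'nikov chaos for the speed of a front in a homogeneous system with four components, and Turaev and Zelik \cite{TZ} obtain chaos for interacting pulses in a forced Ginzburg--Landau equation. On bounded domains, the method of realization of vector fields, introduced by Pol\'a\v{c}ik \cite{Pol}, produces essentially arbitrary dynamics in scalar equations \cite{DP} and in two-component systems \cite{Vak}. There one is free to choose the domain, or terms which depend on $x$. Both freedoms are lost when Euclidean symmetry is required.

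Our purpose is to close this gap with the smallest possible number of components. We will show that, for suitable $D$ and an open set of kinetics $f:\R^2\to\R^2$, any prescribed $\SEtwo$ skew product is approximately realized on an attracting invariant manifold of (\ref{rd}) (Theorem \ref{thmreal}). We will then deduce that Brownian motion of a wave occurs, and that it survives all small changes of the kinetics (Theorem \ref{thmbm}). Our waves are spots which decay at infinity, and our kinetics are constructed for the purpose. We make no claim about Archimedean spirals, for which the spectral gap used here is absent, or about any particular model such as the FitzHugh--Nagumo system.

Section 2 fixes the setting, and section 3 recalls two theorems on invariant manifolds. In section 4 we introduce a stationary spot with many neutral deformations. Sections 5 and 6 contain the two main results and their interpretation. The proofs are given in appendices A, B and C.

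\section{Preliminaries}

From now on $u=(u_1,u_2)$ and $D=\operatorname{diag}(1,d)$ with $d>0$. We identify the physical plane with $\C$ and write $x=re^{i\theta}$. The kinetics belong to
\[
{\cal F}=\{f\in C^\infty(\R^2,\R^2)\,:\,f(0)=0\},
\]
with the topology of uniform convergence of all derivatives on compact sets. Polynomials are dense in ${\cal F}$. The phase space is $X=H^2(\R^2,\R^2)$, with a rotation invariant Hilbert norm. Since $H^2(\R^2)$ is an algebra of bounded continuous functions, $u\mapsto f(u)$ is smooth on $X$, and (\ref{rd}) defines a local semiflow. This semiflow commutes with the action
\[
((\varphi,p)\cdot u)(x)=u(e^{-i\varphi}(x-p)),\qquad(\varphi,p)\in\SEtwo=\Sone\times\C,
\]
where the group law is $(\varphi,p)(\varphi',p')=(\varphi+\varphi',p+e^{i\varphi}p')$.

Let $N$ be a closed smooth manifold. A vector field $F$ on $N$ and functions $\omega:N\to\R$, $V:N\to\C$ define the skew product
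\begin{equation}
\dot y=F(y),\qquad\dot\varphi=\omega(y),\qquad\dot p=e^{i\varphi}V(y).
\label{skew}
\end{equation}
We say that (\ref{rd}) has an {\it attracting center bundle} with equations (\ref{skew}) if there is a continuous map $y\mapsto u_y$ from $N$ to $X$ such that:
\begin{enumerate}
\item[(B1)] the map $(y,\varphi,p)\mapsto(\varphi,p)\cdot u_y$ is injective, and takes solutions of (\ref{skew}) to solutions of (\ref{rd});
\item[(B2)] every solution of (\ref{rd}) which starts within a fixed positive distance of the image ${\cal M}$ of this map exists for all $t\geq0$, and converges exponentially in $X$ to a solution lying in ${\cal M}$.
\end{enumerate}
We call $y$ the shape of the wave and $p$ its position.

\section{Center manifolds and normal hyperbolicity}

We will reduce (\ref{rd}) in two stages, using the following standard results. In both, $k\geq1$ is an integer.

\begin{thm} (\cite[Chapter 6]{Hen}, \cite{VI})
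Let $-L$ be a sectorial operator on a Hilbert space $Y$, with fractional power space $E=Y^{1/2}$. Suppose that the spectrum of $L$ consists of a semisimple eigenvalue $0$ of finite multiplicity and a subset of $\{\re\lambda<-\gamma\}$, $\gamma>0$. Let $E=E^c\oplus E^s$ be the spectral splitting. There is a constant $C$ such that, if ${\cal R}:E\to Y$ has sufficiently small $C^{k+1}$ norm, then the complete orbits of
\[
w_t=Lw+{\cal R}(w)
\]
with bounded $E^s$ component form the graph of a map $\psi:E^c\to E^s$ with $\|\psi\|_{C^k}\leq C\|{\cal R}\|_{C^{k+1}}$. For every solution $w$ there is a solution $\bar w$ on the graph such that $\|w(t)-\bar w(t)\|_E\leq Ce^{-\gamma t/2}\operatorname{dist}(w(0),\operatorname{graph}\psi)$ for $t\geq0$.
\label{thmcm}
\end{thm}

\begin{thm} (\cite{Fen,HPS})
Let ${\cal N}$ be a closed invariant submanifold for a smooth vector field on a Euclidean space. Suppose that for $t\geq0$ the linearized flow is $O(e^{-\beta t})$ on the normal bundle, while it and its inverse are $O(e^{\alpha t})$ on the tangent bundle, where $\beta>k\alpha\geq0$. Then every vector field which is sufficiently $C^k$-close near ${\cal N}$ has a locally unique invariant manifold $C^k$-close to ${\cal N}$. This manifold is Lyapunov stable, and each nearby solution converges exponentially to a solution on it.
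\label{thmnh}
\end{thm}

\section{Degenerate spots}

The waves which we construct are small deformations of a radial equilibrium. We need the deformations with angular wave numbers in a prescribed set to be neutral, and all others to decay. It will be convenient to use the bilinear form
\[
[u,v]=\int_{\R^2}(u_1v_1-d^{-1}u_2v_2)\,dx.
\]
The following is proved in appendix A.

\begin{prop}
Let $S$ be a finite set of positive integers containing $1$. There exist $d>1$, $f_0\in{\cal F}$ and a smooth, exponentially decaying radial equilibrium $U=(U_1,U_2)$ of (\ref{rd}) with $f=f_0$, whose linearization $L=D\Delta+f_0'(U)$ has the following properties.
\begin{enumerate}
\item[(i)] $L$ is symmetric for $[\,\cdot\,,\cdot\,]$. Its spectrum consists of the semisimple eigenvalue $0$ and a subset of $\{\re\lambda<-\gamma\}$, $\gamma>0$. Its kernel has a $[\,\cdot\,,\cdot\,]$-orthonormal basis
\[
\Phi_m(r)\cos m\theta,\quad\Phi_m(r)\sin m\theta,\qquad m\in S,\qquad\Phi_m=(\Phi_{m,1},\Phi_{m,2}).
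\]
\item[(ii)] $U'(r)=-\Phi_1(r)$, and $\Phi_{1,1}(r)>0$ for all $r>0$.
\item[(iii)] On some open interval $I\subset(0,\infty)$, the $2|S|$ functions $\Phi_{m,i}$ are real analytic and algebraically independent over $\R$.
\end{enumerate}
\label{propspot}
\end{prop}

\noindent
{\bf Interpretation}

\vspace*{0.1in}
\noindent
The modes with $m=1$ are translations, and the remaining neutral modes change the shape of the spot. By (ii), the value of $U_1$ determines the distance to the center. A perturbation of the kinetics can therefore act differently at different radii, without any dependence on $x$. Property (iii) will ensure that such perturbations control the interactions of the neutral modes.

\section{Prescribed center bundle dynamics}

We can now state our first main result, which is proved in appendix B.

\begin{thm}
Let $(F,\omega,V)$ be smooth data on a closed manifold $N$, and let $k\geq1$ and $\eta>0$. There exist $d>1$, $\varepsilon>0$ and a non-empty open set ${\cal O}\subset{\cal F}$ such that, for every $f\in{\cal O}$, the two-component system (\ref{rd}) has an attracting center bundle with equations
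\begin{equation}
\dot y=\varepsilon\tilde F(y),\qquad\dot\varphi=\varepsilon\tilde\omega(y),\qquad\dot p=\varepsilon^3e^{i\varphi}\tilde V(y),
\label{skew2}
\end{equation}
where $(\tilde F,\tilde\omega,\tilde V)$ is within $\eta$ of $(F,\omega,V)$ in the $C^k$ norm. The shapes $u_y$ can be taken as close as desired in $X$ to a spot $U$ given by Proposition \ref{propspot}.
\label{thmreal}
\end{thm}

\noindent
{\bf Interpretation}

\vspace*{0.1in}
\noindent
The powers of $\varepsilon$ disappear from (\ref{skew2}) if time is measured in units of $\varepsilon^{-1}$ and displacement in units of $\varepsilon^2$. Thus any behavior of (\ref{skew}) which persists under small perturbations is exhibited by stable waves in a uniform medium with two species. For instance, hyperbolic sinks of $F$ at which $\omega\neq0$ give stable rotating waves, and hyperbolic attracting cycles give stable modulated waves. Since ${\cal O}$ is open, the kinetics can always be chosen polynomial.

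\section{Hypermeandering waves}

For our second main result we choose an Anosov flow for the shape. Because Theorem \ref{thmreal} only provides an approximation, both the limit theorem and the positivity of the variance have to be established for all nearby skew products. This is done in appendix C.

\begin{thm}
There exist $d>1$, a closed three-manifold $N$ and a non-empty open set ${\cal O}\subset{\cal F}$ such that, for every $f\in{\cal O}$, the two-component system (\ref{rd}) has an attracting center bundle over $N$ with the following property. There is a constant $\sigma>0$ such that, whenever $(y(0),\varphi(0),p(0))$ is random and the law of $y(0)$ is absolutely continuous on $N$,
\[
\left(\frac{p(nt)}{\sqrt n}\right)_{t\geq0}\ \longrightarrow\ (\sigma B_t)_{t\geq0}\qquad\mbox{as }n\to\infty,
\]
in distribution in $C([0,\infty),\R^2)$. Here $B$ is standard planar Brownian motion.
\label{thmbm}
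\end{thm}

\noindent
{\bf Interpretation}

\vspace*{0.1in}
\noindent
The wave remains a single, nearly circular spot for all time, and it diffuses through the plane although the only randomness is in its initial state. The conclusion does not depend on how the spot is tracked. For example, every point at which $u_1$ is maximal lies within a fixed distance of $p(t)$. By (B2), the conclusion also holds for random initial data near ${\cal M}$, provided that the initial shape of the limiting solution in ${\cal M}$ has a density.

No such wave exists for a scalar equation. Suppose that a scalar solution stays, modulo $\SEtwo$, in a compact subset of $H^2\setminus\{0\}$. The energy identity gives $\int_0^\infty\|u_t\|_{L^2}^2\,dt<\infty$, so the $L^2$ length of the orbit up to time $t$ is $o(\sqrt t)$. Each displacement of the wave by a fixed large distance requires a fixed positive amount of this length. Hence $p(t)=o(\sqrt t)$.

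\vspace*{0.25in}
\noindent
{\Large\bf Appendix}

\appendix

\section{Proof of Proposition \ref{propspot}}

We construct the operator first and recover the kinetics at the end. Let
\begin{equation}
Lu=D\Delta u+A(r)u=\left(\begin{array}{c}\Delta u_1-W_1u_1+au_1-bu_2\\ d\,(\Delta u_2-W_2u_2+bu_1)\end{array}\right),
\label{Ldef}
\end{equation}
where $a,b\in C_c^\infty(0,\infty)$, and $W_1(r),W_2(r)$ are smooth, positive, and constant near $r=0$ and near $r=\infty$. This is a skew-gradient operator in the sense of Yanagida \cite{Yan}. Put $M=-\Delta+W_2$. Eliminating $u_2=M^{-1}bu_1$ from $Lu=0$ leads to the quadratic form
\[
Q[u_1]=\int_{\R^2}\left(|\nabla u_1|^2+(W_1-a)|u_1|^2\right)dx+\langle M^{-1}bu_1,bu_1\rangle,
\]
which does not involve $d$. We will make $Q$ non-negative, with null vectors in exactly the angular modes belonging to $S$.

\step{Step 1: concentric rings.}
Let $s=\log r$, and let a tilde denote multiplication by $r^2$. The form $Q$ splits into angular modes. On functions $w(s)e^{\pm im\theta}$, $m\geq0$, it equals $2\pi q_m[w]$, where
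\[
q_m[w]=e_{m,1}[w]-\int\tilde aw^2\,ds+\sup_v\left(2\int\tilde bwv\,ds-e_{m,2}[v]\right)
\]
and $e_{m,i}[w]=\int(w'^2+(m^2+\tilde W_i)w^2)\,ds$. The maximizing $v$ is the radial part of $u_2$.

Write $S=\{m_1<\dots<m_K\}$, so that $m_1=1$, and put
\[
\nu_m=\sqrt{m^2+1},\qquad\varsigma_k=(-1)^{k-1},\qquad\beta_k=2\varsigma_k\nu_{m_k}.
\]
We use a small number $\delta>0$, then a large number $\ell$, and then a large integer $n$. Let $s_k=k\ell$ and $J=[0,s_{K+1}]$. With $\rho_n$ a smooth probability density supported in $[-1/n,1/n]$, set
\[
\tilde a=\sum_{k=1}^K\alpha_k\rho_n(s-s_k),\qquad\tilde b=\sum_{k=1}^K\beta_k\rho_n(s-s_k),\qquad|\alpha_k-4\nu_{m_k}|\leq\delta.
\]
The vector $\alpha$ will be chosen in this cube. We take $\tilde W_1=\tilde W_2=1$ on $[-n,s_{K+1}+n]$. On an interval further to the right, which corresponds to $r\in I$, we take $\tilde W_i=c_i$. The constants $c_1,c_2>0$ are such that the $2K$ numbers $\sqrt{m^2+c_i}$, $m\in S$, are rationally independent. Almost every $(c_1,c_2)$ will do: a non-trivial rational combination of these numbers is an analytic function of $(c_1,c_2)$, and it is not identically zero because the branch points are distinct.

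Minimizing $e_{m,i}$ outside $J$, with the values on $J$ fixed, replaces it by
\[
\int_J(w'^2+\nu_m^2w^2)\,ds+\kappa_-w(0)^2+\kappa_+w(s_{K+1})^2.
\]
Comparison with Neumann and Dirichlet conditions at distance $n$ from $J$ gives $\tanh(n\nu_m)\leq\kappa_\pm/\nu_m\leq\coth(n\nu_m)$. An exterior minimizer with non-zero boundary value has no zero, since it would vanish beyond that zero and hence identically. To decide whether $q_m\geq0$, and to find its null vectors, we may therefore regard $q_m$ as a form on $H^1(J)$. We give this space the norm
\[
|w|_m^2=\int_J(w'^2+\nu_m^2w^2)\,ds+\nu_m\left(w(0)^2+w(s_{K+1})^2\right),
\]
whose reproducing kernel is $G_m(s,s')=e^{-\nu_m|s-s'|}/(2\nu_m)$.

\step{Step 2: the neutral modes.}
Since $\nu_m\geq1$ and $H^1(J)\subset C^{1/2}(J)$, we have $q_m[w]=q_m^\infty[w]+o(1)|w|_m^2$ as $n\to\infty$, uniformly in $m$ and $\alpha$, where
\[
q_m^\infty[w]=|w|_m^2-\sum_k\alpha_kw(s_k)^2+\sum_{k,l}\beta_k\beta_lG_m(s_k,s_l)w(s_k)w(s_l).
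\]
The self-adjoint operator which represents $q_m^\infty$ is the identity on the functions which vanish at $s_1,\dots,s_K$. On their orthogonal complement, $|w|_m^2=z^TG^{-1}z$, where $z_k=w(s_k)$ and
\[
G=(G_m(s_k,s_l))_{k,l}=(2\nu_m)^{-1}\left(\mathrm{Id}+O(e^{-\ell})\right).
\]
The remaining $K$ eigenvalues are consequently, uniformly in $m$ and $\alpha$,
\[
\left(1-\frac{\nu_{m_k}}{\nu_m}\right)^2-\frac{\alpha_k-4\nu_{m_k}}{2\nu_m}+O(e^{-\ell}),\qquad k=1,\dots,K.
\]
For $m\neq m_k$ the first term is at least some $\gamma_0\in(0,1)$, independent of $m$ and $k$. Take $\delta<\gamma_0/2$, and then $\ell$ and $n$ large. If $m\notin S$, the form $q_m$ is positive definite. If $m=m_j$, its spectrum below $\gamma_0/2$ is one simple eigenvalue $\lambda_j(\alpha)$. This eigenvalue is continuous in $\alpha$, positive on the face $\alpha_j=4\nu_{m_j}-\delta$ and negative on the opposite face. The Poincar\'e--Miranda theorem gives $\alpha=\alpha^{(n)}$ with $\lambda_1=\dots=\lambda_K=0$.

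With this choice $Q\geq0$, and the kernel of $L$ is spanned by functions $\Phi_m(r)e^{\pm im\theta}$, $m\in S$, with $\Phi_m$ real.

\step{Step 3: signs.}
Pass to a subsequence along which $\alpha^{(n)}$ converges, and denote the limit by $\alpha$. Fix $j$, and write $\nu=\nu_{m_j}$ and $q=e^{-\nu\ell}$. As the zero eigenvalue is simple and isolated, a suitable multiple of $\Phi_{m_j}$ converges uniformly on $J$ to a non-zero solution of
\[
Y(s)=\sum_kG_{m_j}(s,s_k)C_kY_k,\qquad Y_k=Y(s_k),\qquad C_k=\left(\begin{array}{cc}\alpha_k&-\beta_k\\\beta_k&0\end{array}\right).
\]
The inverse of the matrix $(q^{|k-l|})$ is tridiagonal, with diagonal entries $1+O(q^2)$ and adjacent entries $-q/(1-q^2)$. Thus, with the convention $Y_0=Y_{K+1}=0$,
\begin{equation}
\left(\mathrm{Id}-\frac{C_k}{2\nu}+O(q^2)\right)Y_k=q\,(Y_{k-1}+Y_{k+1}),\qquad k=1,\dots,K.
\label{rec}
\end{equation}
Put $x_k=\nu_{m_k}/\nu$. At $\delta=q=0$, the matrix on the left has kernel $\R(1,\varsigma_j)$ if $k=j$, and otherwise it has the inverse
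\[
T_k=\frac{1}{(1-x_k)^2}\left(\begin{array}{cc}1&-\varsigma_kx_k\\\varsigma_kx_k&1-2x_k\end{array}\right).
\]
We solve (\ref{rec}) successively from both ends. With $o(1)$ now referring to $\delta,q\to0$, this gives
\[
Y_k=q(T_k+o(1))Y_{k-1}\quad(k>j),\qquad Y_k=q(T_k+o(1))Y_{k+1}\quad(k<j).
\]
Hence $Y_j\neq0$, and by the $j$th equation we can normalize it to be $(1,\varsigma_j)+o(1)$. For $k>j$ we have $x_k>1$, and
\[
T_k\left(\begin{array}{c}\xi\\\varsigma_{k-1}\zeta\end{array}\right)=\frac{1}{(1-x_k)^2}\left(\begin{array}{c}\xi+x_k\zeta\\\varsigma_k\,(x_k\xi+(2x_k-1)\zeta)\end{array}\right).
\]
By induction, if $\delta$ is small and $\ell$ is large, the components of $Y_k$ have signs $(+,\varsigma_k)$ for all $k\geq j$.

Between the rings $Y''=\nu^2Y$, and beyond the first and last rings $Y$ is a decaying exponential. So both components of $Y$ are non-zero at the right end of $J$, and for $j=1$ the first component is positive on all of $J$. These properties pass to $\Phi_{m_j}$ for a large $n$, which we now fix. Since exterior minimizers have no zeros, $\Phi_{1,1}>0$ on $(0,\infty)$, and no $\Phi_{m,i}$ vanishes on $I$.

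On $I$, the function $\Phi_{m,i}$ is therefore a non-trivial combination of $r^{\mu}$ and $r^{-\mu}$, where $\mu=\sqrt{m^2+c_i}$. The $2K$ functions $r^\mu$ are algebraically independent, by the choice of $c_1,c_2$. Non-constant Laurent polynomials in distinct independent variables are again algebraically independent. This proves (iii).

\step{Step 4: the spectrum.}
We use the familiar fact that a fast inhibitor forces unstable eigenvalues to be real (compare \cite{CH}). Let $c=\max|b|/\min W_2$ and fix $d>\max(1,c^2)$. The symmetry of $L$ follows from (\ref{Ldef}). Suppose $Lu=\lambda u$ with $u\neq0$ and $\re\lambda\geq0$. Then $u_2=(M+\lambda/d)^{-1}bu_1$, so $\|u_2\|\leq c\|u_1\|$ in $L^2$ and $[u,\bar u]>0$. Since $\lambda[u,\bar u]=[Lu,\bar u]$ is real, so is $\lambda$. The resolvent identity now gives
\[
\lambda\|u_1\|^2=-Q[u_1]+\frac{\lambda}{d}\left\langle M^{-1}(M+\lambda/d)^{-1}bu_1,bu_1\right\rangle\leq\frac{c^2}{d}\,\lambda\|u_1\|^2,
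\]
and thus $\lambda=0$. The form $[\,\cdot\,,\cdot\,]$ is positive definite on the kernel, so the $\Phi_m$ can be normalized as in (i) by positive factors. If $v=Lu$ is real and $Lv=0$, then $[v,v]=[u,Lv]=0$. Hence $0$ is semisimple.

Finally, $-L$ is sectorial, and $L$ is a relatively compact perturbation of $D\Delta+A(\infty)$, whose spectrum is a closed half-line in $(-\infty,0)$. So for small $\gamma>0$, the spectrum of $L$ in $\{\re\lambda\geq-\gamma\}$ consists of finitely many eigenvalues. Decreasing $\gamma$ gives (i).

\step{Step 5: the kinetics.}
Define $U(r)=\int_r^\infty\Phi_1(\rho)\,d\rho$. Its partial derivatives are $-\Phi_1\cos\theta$ and $-\Phi_1\sin\theta$, so $U$ is smooth and decays exponentially. The component $U_1$ decreases strictly to $0$. Near the origin $\Phi_{1,1}$ is a positive multiple of the Bessel function $I_1(\sqrt{W_1}\,r)$, so $U_1$ is a smooth function of $r^2$ with non-zero derivative there. We can therefore write
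\[
U_2=\Theta(U_1),\qquad-D\Delta U=P_0(U_1),\qquad A(r)e_2=P_1(U_1),
\]
with $\Theta,P_0,P_1$ smooth on $(0,\infty)$, where $e_1,e_2$ is the standard basis. For $u_1>0$ set
\[
f_0(u)=P_0(u_1)+(u_2-\Theta(u_1))\,P_1(u_1).
\]
For large $r$, the function $D\Delta U+A(\infty)U$ has zero gradient and decays, so it vanishes. It follows that $f_0(u)=A(\infty)u$ when $u_1>0$ is small. Using this formula for $u_1\leq0$, we obtain $f_0\in{\cal F}$ with $D\Delta U+f_0(U)=0$.

Differentiating the last identity and comparing with $L\partial_{x_i}U=0$, we see that $f_0'(U)$ and $A$ agree on $\Phi_1$. They also agree on $e_2$. Since $\Phi_{1,1}>0$, we have $f_0'(U)=A$. \qed

\section{Proof of Theorem \ref{thmreal}}

Embed $N$ in some $\R^n$, and put
\[
S'=\{2,3,\dots,2n+3\},\qquad S=\{1\}\cup S',\qquad Z=\C^{S'}.
\]
Rotations act on $Z$ by $(R_\varphi z)_m=e^{im\varphi}z_m$. Define $\xi(z,\theta)\in\R^{S'}$ by $\xi_m(z,\theta)=\re(z_me^{-im\theta})$. To a smooth map $g:\R^{S'}\to\R^S$ we associate the angular averages
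\begin{equation}
H^g_m(z)=\int_0^{2\pi}g_m(\xi(z,\theta))\,e^{im\theta}\,d\theta,\qquad m\in S,
\label{avg}
\end{equation}
which satisfy $H^g_m(R_\varphi z)=e^{im\varphi}H^g_m(z)$. We first find (\ref{skew}) inside a system
\begin{equation}
\dot z_m=H^g_m(z)\quad(m\in S'),\qquad\dot P=H^g_1(z),
\label{avsys}
\end{equation}
and then derive (\ref{avsys}) from (\ref{rd}).

Define $\iota:N\to Z$ by
\[
\iota_2=i,\qquad\iota_3=1,\qquad\iota_{2j+2}(y)=\iota_{2j+3}(y)=y_j,\quad j=1,\dots,n.
\]
The map $(y,\varphi)\mapsto R_\varphi\iota(y)$ is an embedding, because $e^{i\varphi}=iz_3/z_2$ on its image ${\cal N}$.

\begin{lem}
There is a smooth $g$ such that ${\cal N}$ is invariant for the $z$ equations in (\ref{avsys}) and satisfies the hypotheses of Theorem \ref{thmnh}, and such that (\ref{avsys}) coincides with (\ref{skew}) on ${\cal N}\times\C$, with $P$ in place of $p$.
\label{lemg}
\end{lem}

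\noindent{\it Proof.}
Let $\Psi(y,\theta)=\xi(\iota(y),\theta)$. Its first two components are $(\sin2\theta,\cos3\theta)$, and the others are $y_j\cos m\theta$ with $m=2j+2,2j+3$. The curve $(\sin2\theta,\cos3\theta)$ is regular at $\theta=0$, and passes through $(0,1)$ for no other $\theta\in\Sone$. Hence, for small $\theta_0$, the map $\Psi$ embeds $N\times(-2\theta_0,2\theta_0)$ onto a submanifold $\Gamma$. Moreover, $\Psi(N\times[-\theta_0,\theta_0])$ has a neighborhood ${\cal U}$, contained in a tubular neighborhood of $\Gamma$, which contains no point $\Psi(y,\theta)$ with $\theta\notin(-2\theta_0,2\theta_0)$.

By equivariance, the required values of $H^g$ on ${\cal N}$ are determined by
\[
H^g_1(\iota(y))=V(y),\qquad H^g_m(\iota(y))=D\iota_m(y)F(y)+im\,\omega(y)\iota_m(y)\quad(m\in S').
\]
Denote the right-hand sides by $T_m(y)$, $m\in S$. Choose real functions $\chi_m,\hat\chi_m\in C_c^\infty(-\theta_0,\theta_0)$ whose integrals against $e^{im\theta}$ are $1$ and $i$ respectively. There is a smooth $g^0$ supported in ${\cal U}$ with
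\[
g^0_m(\Psi(y,\theta))=\chi_m(\theta)\re T_m(y)+\hat\chi_m(\theta)\im T_m(y),
\]
and it produces the required values.

To obtain attraction, take $\chi\in C_c^\infty({\cal U})$, non-negative and positive on $\Psi(N\times\{0\})$. Put
\[
e(\xi)=\tfrac12\chi(\xi)\operatorname{dist}(\xi,\Gamma)^2,\qquad{\cal E}(z)=\int_0^{2\pi}e(\xi(z,\theta))\,d\theta.
\]
Let $g_1=g_1^0$ and $g_m=g_m^0-\Lambda\,\partial e/\partial\xi_m$ for $m\in S'$. This adds $-\Lambda\nabla{\cal E}$ to the $z$ equations. The function ${\cal E}$ is smooth, rotation invariant, non-negative and zero on ${\cal N}$, so nothing changes on ${\cal N}$.

We claim that the kernel of the Hessian of ${\cal E}$ at $\iota(y)$ is the tangent space of ${\cal N}$. If $\zeta$ lies in this kernel, then $\xi(\zeta,\theta)$ is tangent to $\Gamma$ at $\Psi(y,\theta)$ for all $\theta$ near $0$. That is,
\[
\xi(\zeta,\theta)=\tau(\theta)\,\partial_\theta\Psi+\partial_y\Psi\,v(\theta),\qquad\tau(\theta)\in\R,\quad v(\theta)\in T_yN.
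\]
The component $m=2$ gives $\tau=\tau_0+\tau_1\tan2\theta$ with constants $\tau_0,\tau_1$. The component $m=3$ shows that $\tau\sin3\theta$ is a trigonometric polynomial. It cannot have a pole at $\pi/4$, so $\tau_1=0$. After adding an infinitesimal rotation of $\iota(y)$ to $\zeta$, we may assume that $\tau=0$. Then $\zeta_2=\zeta_3=0$ and
\[
v_j(\theta)=\re\zeta_m+\im\zeta_m\,\tan m\theta\qquad\mbox{for both }m=2j+2\mbox{ and }m=2j+3.
\]
The functions $1$, $\tan m\theta$ and $\tan(m+1)\theta$ are linearly independent. So $v$ is constant and $\zeta=D\iota(y)v$, which proves the claim.

The Hessian is thus uniformly positive on the normal bundle of ${\cal N}$. The normal contraction rate tends to infinity with $\Lambda$, while the flow on ${\cal N}$ is independent of $\Lambda$. It suffices to take $\Lambda$ large. \qed

Now apply Proposition \ref{propspot} to $S$. As in appendix A we write $U_2=\Theta(U_1)$, so that $\Theta'(U_1)=\Phi_{1,2}/\Phi_{1,1}$. For $m\in S'$ put
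\[
\Xi_m=\Phi_{m,2}-\frac{\Phi_{1,2}}{\Phi_{1,1}}\,\Phi_{m,1}.
\]
The use of independent products of eigenfunctions in the next lemma is the basic device of the realization method \cite{DP,Pol}.

\begin{lem}
For every polynomial map $g:\R^{S'}\to\R^S$ there is a finite sum $h(r,\zeta)=\sum_jh_j(r)\zeta^j$, with $h_j\in C_c^\infty(I)$, such that
\begin{equation}
g_m(\xi)=\int_Ih\Big(r,\sum_{l\in S'}\Xi_l(r)\xi_l\Big)\,\Phi_{m,1}(r)\,r\,dr,\qquad m\in S.
\label{moments}
\end{equation}
\label{lemh}
\end{lem}

\noindent{\it Proof.}
The $2|S|$ functions $\Xi_l$ $(l\in S')$, $\Phi_{m,1}$ $(m\in S)$ and $\Phi_{1,2}$ generate the same field as the functions in Proposition \ref{propspot}(iii), so they are algebraically independent. In particular, the products $\Xi^\alpha\Phi_{m,1}$, where $\alpha$ is a multi-index, are linearly independent on $I$. The coefficient of $\xi^\alpha$ on the right of (\ref{moments}) is a positive multiple of $\int_Ih_{|\alpha|}\,\Xi^\alpha\Phi_{m,1}\,r\,dr$. By linear independence, any finite number of these integrals can be prescribed. \qed

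We replace the map of Lemma \ref{lemg} by a polynomial $g$ which is $C^k$-close to it on a large ball, and take $h$ from Lemma \ref{lemh}. Let $\varrho$ be the inverse function of $U_1(r)$, and define
\[
f_\varepsilon(u)=f_0(u)+\varepsilon^3\,h\left(\varrho(u_1),\frac{u_2-\Theta(u_1)}{\varepsilon^2}\right)e_1,
\]
where the second term is zero for $u_1\notin U_1(I)$. Then $f_\varepsilon\in{\cal F}$.

\step{The moving frame.}
Put $\pi_m(w)=[w,\Phi_me^{im\theta}]\in\C$. By Proposition \ref{propspot}(i), the spectral projection onto the kernel of $L$ is $\sum_{m\in S}\Pi_m$, where $\Pi_mw=\Phi_m\re(\pi_m(w)e^{-im\theta})$. Let
\[
Y=\{w\in H^1(\R^2,\R^2):\pi_1(w)=0\},\qquad E=Y\cap X.
\]
The restriction of $L$ to $Y$ satisfies the hypotheses of Theorem \ref{thmcm}, and $E^c$ consists of the functions $w_z=\sum_{m\in S'}\Phi_m(r)\xi_m(z,\theta)$, $z\in Z$. Fix a ball ${\cal B}$ about $0$ in $E$ such that the interior of $\frac12{\cal B}$ contains $w_z$ for all $z\in{\cal N}$. We write
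\begin{equation}
u(x,t)=(U+\varepsilon^2w(t))(x-\varepsilon^2P(t)),\qquad w(t)\in{\cal B},\quad P(t)\in\C.
\label{frame}
\end{equation}
The derivative of $U$ in the direction $P$ is $P\cdot\nabla U=-\Phi_1\re(Pe^{-i\theta})$. By the implicit function theorem, every function close to a translate of $U$ is, in exactly one way, a translate of $U$ plus a small element of $E$. So $(w,P)$ are valid coordinates for small $\varepsilon$. In these coordinates (\ref{rd}) reads
\begin{equation}
w_t+\Phi_1\re(\dot Pe^{-i\theta})-\varepsilon^2\dot P\cdot\nabla w=Lw+{\cal G}(w),
\label{weq}
\end{equation}
where ${\cal G}(w)=\varepsilon^{-2}(f(U+\varepsilon^2w)-f_0(U))-f_0'(U)w$. For $f=f_\varepsilon$, Taylor's formula gives
\begin{equation}
{\cal G}(w)=\varepsilon\,h(r,w_2-\Theta'(U_1)w_1)\,e_1+O(\varepsilon^2)\qquad\mbox{in }C^{k+1}({\cal B},X).
\label{Gexp}
\end{equation}
For each fixed $\varepsilon$, the map $f\mapsto{\cal G}$ is continuous from ${\cal F}$ to $C^{k+1}({\cal B},X)$. Hence (\ref{Gexp}) holds, with a constant independent of $\varepsilon$, for all $f$ in some open neighborhood ${\cal O}_\varepsilon$ of $f_\varepsilon$. From now on $f\in{\cal O}_\varepsilon$.

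Applying $\pi_1$ to (\ref{weq}) gives $\dot P-\varepsilon^2\pi_1(\dot P\cdot\nabla w)=\pi_1({\cal G}(w))$. This real-linear equation has a solution $\dot P={\cal P}(w)=\pi_1({\cal G}(w))+O(\varepsilon^3)$, and we are left with
\[
w_t=Lw+{\cal R}(w),\qquad{\cal R}(w)=(\mathrm{Id}-\Pi_1)\left({\cal G}(w)+\varepsilon^2{\cal P}(w)\cdot\nabla w\right).
\]
Here ${\cal R}=O(\varepsilon)$ in $C^{k+1}({\cal B},Y)$.

\step{The two reductions.}
Multiply ${\cal R}$ by a smooth function of $\|w\|_X^2$ which is supported in ${\cal B}$ and equals $1$ on $\frac12{\cal B}$. Theorem \ref{thmcm} gives an invariant graph with $\|\psi\|_{C^k}=O(\varepsilon)$. Its description by complete orbits shows that it is rotation invariant. For $w=w_z$, the second argument of $h$ in (\ref{Gexp}) is $\sum_l\Xi_l(r)\xi_l(z,\theta)$. By (\ref{avg}) and (\ref{moments}), the equations on the graph are therefore
\[
\dot z_m=\varepsilon\left(H_m^g(z)+O(\varepsilon)\right)\quad(m\in S'),\qquad\dot P=\varepsilon\left(H_1^g(z)+O(\varepsilon)\right),
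\]
with errors measured in $C^k$ near ${\cal N}$.

After division by $\varepsilon$, this system is equivariant and as $C^k$-close as we wish to the system of Lemma \ref{lemg}. Theorem \ref{thmnh} gives an invariant manifold near ${\cal N}$, which is rotation invariant by local uniqueness. Writing it as a normal graph over ${\cal N}$, we parametrize it as $R_\varphi\tilde\iota(y)$, with $\tilde\iota$ $C^k$-close to $\iota$. In the coordinates $(y,\varphi)$ and $p=\varepsilon^2P$, equivariance forces the equations to have the form (\ref{skew2}). The data are within $\eta$ of $(F,\omega,V)$ if the polynomial approximation is good enough and $\varepsilon$ is small enough. This proves (B1) with
\[
u_y=U+\varepsilon^2\left(w_{\tilde\iota(y)}+\psi(w_{\tilde\iota(y)})\right).
\]

It remains to check (B2). Suppose that $u(0)$ is close to ${\cal M}$; the required closeness is uniform, by equivariance and compactness of $N$. The two theorems of section 3 show that $w(t)$ stays in $\frac12{\cal B}$ and converges exponentially to a solution $\bar w(t)$ on the invariant manifold just constructed. Then ${\cal P}(w(t))-{\cal P}(\bar w(t))$ decays exponentially, and so does $P(t)-\bar P(t)$ for a suitable primitive $\bar P$ of ${\cal P}(\bar w)$. Solutions in ${\cal M}$ are complete and bounded in $X$, hence bounded in $H^3$ by parabolic smoothing. Translation is therefore uniformly Lipschitz on them in the norm of $X$, and (B2) follows from (\ref{frame}). We take ${\cal O}={\cal O}_\varepsilon$. \qed

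\section{Proof of Theorem \ref{thmbm}}

By Theorem \ref{thmreal} and a change of units, it suffices to find smooth data $(F,\omega,V)$ such that the conclusion holds for all $C^2$-close skew products. We use Gordin's martingale method \cite{Gor} with twisted transfer operators, as in \cite{FMT,GM16}. We give the argument in a form which does not require ergodicity of the circle extension.

\step{Step 1: the model.}
Let $T_0(y_1,y_2)=(3y_1+y_2,2y_1+y_2)$ on $\R^2/\mathbb{Z}^2$. This hyperbolic automorphism fixes the origin and the point $o=(1/2,0)$. Choose a point $y_*\neq o$ homoclinic to $o$. Let $v_0$ be a smooth function which equals $1$ at $y_*$ and vanishes at $o$ and at all other points of the orbit of $y_*$. Let $N$ be the mapping torus of $T_0$, with suspension coordinate $t\in[0,1]$, and put
\[
F=\partial_t,\qquad\omega=\pi/2,\qquad V(y,t)=v_0(y)\chi(t)e^{-i\pi t/2},
\]
where $\chi\in C_c^\infty(0,1)$ has integral $1$.

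Consider any $C^2$-close data. At successive returns to the section $t=0$, the variables $y_n$ and $\gamma_n=(\varphi_n,p_n)$ satisfy
\[
y_{n+1}=T(y_n),\qquad\gamma_{n+1}=\gamma_n\,g(y_n),\qquad g=(\Omega,v)\in\SEtwo,
\]
where $(T,\Omega,v)$ is $C^2$-close to $(T_0,\pi/2,v_0)$. The map $T$ is Anosov, and is conjugate to $T_0$ by a homeomorphism close to the identity. We keep the names $o$ and $y_*$ for the corresponding points. Note that
\begin{equation}
e^{i\Omega(o)}\neq1,\qquad e^{2i\Omega(o)}\neq1.
\label{nonres}
\end{equation}

\step{Step 2: reduction to a Markov chain.}
Take a generating Markov partition for $T_0$ whose boundary lies in the stable and unstable lines of the origin \cite{AW}, and transport it to $T$. It codes $T$ by a mixing subshift of finite type $\Sigma$, whose shift map we also call $T$. The orbits of $o$ and $y_*$ avoid the boundary. So $o$ has a constant code, and the code of $y_*$ differs from it in finitely many places.

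A {\it past} ${\sf x}=(x_i)_{i\leq0}$ corresponds to a segment of an unstable manifold. A {\it successor} of ${\sf x}$ is a past obtained by appending one admissible symbol and shifting. We need two facts about $C^2$ Anosov maps \cite{Bow,Sin}.
\begin{itemize}
\item Lebesgue measure has absolutely continuous conditional measures on these segments.
\item There is a positive H\"older function ${\sf p}$ on pasts, with sum $1$ over the successors of each past, with the following property. Consider the chain ${\sf x}_0,{\sf x}_1,\dots$ which moves to a successor ${\sf x}'$ with probability ${\sf p}({\sf x}')$. Then the point which it codes has a law equivalent to arc length on the segment of ${\sf x}_0$.
\end{itemize}

We next make the cocycle depend only on the past, by Sinai's construction \cite{Sin}. Let $g_n(x)=g(T^{-n}x)\cdots g(T^{-1}x)$. If $x,x'\in\Sigma$ agree at all negative indices, set
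\[
H(x,x')=\lim_{n\to\infty}g_n(x)^{-1}g_n(x').
\]
The convergence is exponential, because $g(T^{-n}x)^{-1}g(T^{-n}x')$ approaches the identity exponentially and $g_n$ grows at most linearly. Consequently $H$ is H\"older. It satisfies
\[
H(x,x')H(x',x'')=H(x,x''),\qquad g(x)H(Tx,Tx')=H(x,x')g(x')
\]
whenever the terms are defined. Let $\rho x$ be the sequence with the same past as $x$ and a fixed future depending only on $x_0$. With $K(x)=H(x,\rho x)$,
\[
K(x)^{-1}g(x)K(Tx)=g(\rho x)\,H(T\rho x,\rho Tx).
\]
The right-hand side is a H\"older function $\hat g=(\hat\Omega,\hat v)$ of the past of $Tx$. Let ${\sf x}_n$ be the past of $T^nx$, and put $(\hat\varphi_n,\hat p_n)=\hat g({\sf x}_1)\cdots\hat g({\sf x}_n)$. Then
\begin{equation}
\gamma_nK(T^nx)=\gamma_0K(x)\,(\hat\varphi_n,\hat p_n),\qquad\mbox{so that}\qquad p_n=p_0+e^{i\vartheta}\hat p_n+O(1),
\label{conj}
\end{equation}
where $\vartheta$ is the angle of $\gamma_0K(x)$.

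\step{Step 3: the limit theorem.}
On H\"older functions of the past, with a small enough exponent, define
\[
({\cal L}_j\phi)({\sf x})=\sum_{{\sf x}'}{\sf p}({\sf x}')\,e^{ij\hat\Omega({\sf x}')}\phi({\sf x}'),\qquad j=0,1,2,
\]
where the sum is over the successors of ${\sf x}$. By the real and complex Ruelle--Perron--Frobenius theorems \cite[Chapters 2 and 4]{PP}, the chain has a stationary probability ${\sf m}$ of full support, $\mathrm{Id}-{\cal L}_0$ is invertible on functions of ${\sf m}$-mean zero, and every spectral value of ${\cal L}_j$ on the unit circle is an eigenvalue.

Suppose that ${\cal L}_j\phi=\phi\neq0$ with $j=1$ or $2$. The closed set where $|\phi|$ is maximal contains all successors of its points, so it is the whole space. Equality in the triangle inequality then gives $e^{ij\hat\Omega({\sf x}')}\phi({\sf x}')=\phi({\sf x})$ for every transition. At the code of $o$ this contradicts (\ref{nonres}). Hence $\mathrm{Id}-{\cal L}_1$ and $\mathrm{Id}-{\cal L}_2$ are invertible.

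Let $\phi$ be H\"older, with mean zero if $j=0$, and solve $(\mathrm{Id}-{\cal L}_j)\zeta=\phi$. Then
\begin{equation}
e^{ij\hat\varphi_n}\phi({\sf x}_n)=D_n+e^{ij\hat\varphi_{n-1}}({\cal L}_j\zeta)({\sf x}_{n-1})-e^{ij\hat\varphi_n}({\cal L}_j\zeta)({\sf x}_n),
\label{mart}
\end{equation}
where
\[
D_n=e^{ij\hat\varphi_n}\zeta({\sf x}_n)-e^{ij\hat\varphi_{n-1}}({\cal L}_j\zeta)({\sf x}_{n-1}).
\]
For every starting state, the $D_n$ are bounded martingale differences. In particular, the time averages of the left-hand side of (\ref{mart}) tend to zero almost surely.

Apply this with $j=1$ and $\phi=e^{-i\hat\Omega}\hat v$. We obtain $\hat p_n=D_1+\dots+D_n+O(1)$, where $D_n=e^{i\hat\varphi_n}\mu({\sf x}_n)$ for a H\"older function $\mu$. Applying it again with $j=0$ and with $j=2$ gives, almost surely,
\[
\frac1n\sum_{l=1}^n|D_l|^2\longrightarrow\int|\mu|^2\,d{\sf m}=:2\sigma_0^2,\qquad\frac1n\sum_{l=1}^nD_l^2\longrightarrow0.
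\]
So the quadratic variation matrix of this planar martingale, divided by $n$, tends to $\sigma_0^2\,\mathrm{Id}$. For a martingale with bounded increments this implies the functional central limit theorem \cite[Theorem 7.1.4]{EK}. Thus the linearly interpolated process $n^{-1/2}\hat p_{nt}$ converges in distribution to $\sigma_0B$, for every ${\sf x}_0$.

The same limit is obtained after conditioning on any finite initial piece of the chain. By approximation in $L^1$, the convergence therefore holds jointly with any fixed random variable, the limit being independent of that variable, and it holds for any absolutely continuous change of measure. Integrating over unstable segments, we obtain the same statement whenever $y_0$ has a density. This is the case if $y(0)$ has a density on $N$. The rotation $e^{i\vartheta}$ in (\ref{conj}) is independent of the limit, whose law is rotation invariant. Hence $n^{-1/2}p_{nt}$ also converges to $\sigma_0B$.

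The return time is a positive H\"older function. By the scalar version of Step 2 and the case $j=0$ of (\ref{mart}), its time averages converge almost surely to a constant $\bar\tau>0$. Since $p(t)$ moves a bounded distance between returns, a change of time gives the asserted limit with $\sigma=\sigma_0/\sqrt{\bar\tau}$.

\step{Step 4: the variance is positive.}
Suppose that $\sigma_0=0$. Then $\mu$ vanishes identically, because ${\sf m}$ has full support. By (\ref{mart}) and (\ref{conj}), there is a continuous $c:\Sigma\to\C$ such that $p_n+e^{i\varphi_n}c(T^nx)$ is constant along every orbit. Equivalently,
\[
v=c-e^{i\Omega}\,c\circ T.
\]
At the code of $o$, the value of $c$ must be $c_o=v(o)/(1-e^{i\Omega(o)})$. Along the orbit $y_n=T^ny_*$, with $\varphi_0=0$, consider the series
\begin{equation}
\sum_{n\in\mathbb{Z}}e^{i\varphi_n}\left(v(y_n)+(e^{i\Omega(y_n)}-1)\,c_o\right).
\label{series}
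\end{equation}
If $c_n$ is the value of $c$ at the code of $y_n$, the $n$th term equals $e^{i\varphi_n}(c_n-c_o)-e^{i\varphi_{n+1}}(c_{n+1}-c_o)$. Since $c_n\to c_o$ as $n\to\pm\infty$, the sum is zero.

On the other hand, (\ref{series}) is defined without reference to $c$. The function in parentheses is Lipschitz and vanishes at $o$. So the terms decay exponentially in $|n|$, uniformly for data near the model, and each term depends continuously on the data. For the model, $c_o=0$ and the sum equals $v_0(y_*)=1$. The sum is therefore non-zero for all sufficiently close data. This contradiction shows that $\sigma>0$. \qed

\begin{thebibliography}{99}

\bibitem{AW} R.L. Adler and B. Weiss. Similarity of automorphisms of the torus. {\it Mem. Amer. Math. Soc.} {\bf 98} (1970).

\bibitem{AMN} P. Ashwin, I. Melbourne and M. Nicol. Hypermeander of spirals: local bifurcations and statistical properties. {\it Physica D} {\bf 156} (2001), 364--382.

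\bibitem{Bar} D. Barkley. Euclidean symmetry and the dynamics of rotating spiral waves. {\it Phys. Rev. Lett.} {\bf 72} (1994), 164--167.

\bibitem{BH} V.N. Biktashev and A.V. Holden. Deterministic Brownian motion in the hypermeander of spiral waves. {\it Physica D} {\bf 116} (1998), 342--354.

\bibitem{Bow} R. Bowen. {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CH} C.-N. Chen and X. Hu. Stability analysis for standing pulse solutions to FitzHugh--Nagumo equations. {\it Calc. Var. Partial Differential Equations} {\bf 49} (2014), 827--845.

\bibitem{CHR} M. Chirilus-Bruckner, P. van Heijster and J.D.M. Rademacher. Chaotic motion and singularity structures of front solutions in multi-component FitzHugh--Nagumo-type systems. arXiv:2406.04458.

\bibitem{DP} E.N. Dancer and P. Pol\'a\v{c}ik. Realization of vector fields and dynamics of spatially homogeneous parabolic equations. {\it Mem. Amer. Math. Soc.} {\bf 140} (1999).

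\bibitem{DEKC} J. Davidsen, R. Erichsen, R. Kapral and H. Chat\'e. From ballistic to Brownian vortex motion in complex oscillatory media. {\it Phys. Rev. Lett.} {\bf 93} (2004), 018305.

\bibitem{EK} S.N. Ethier and T.G. Kurtz. {\it Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Fen} N. Fenichel. Persistence and smoothness of invariant manifolds for flows. {\it Indiana Univ. Math. J.} {\bf 21} (1971), 193--226.

\bibitem{FMT} M. Field, I. Melbourne and A. T\"or\"ok. Decay of correlations, central limit theorems and approximation by Brownian motion for compact Lie group extensions. {\it Ergodic Theory Dynam. Systems} {\bf 23} (2003), 87--110.

\bibitem{Gor} M.I. Gordin. The central limit theorem for stationary processes. {\it Soviet Math. Dokl.} {\bf 10} (1969), 1174--1176.

\bibitem{GM13} G.A. Gottwald and I. Melbourne. A Huygens principle for diffusion and anomalous diffusion in spatially extended systems. {\it Proc. Natl. Acad. Sci. USA} {\bf 110} (2013), 8411--8416.

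\bibitem{GM16} G.A. Gottwald and I. Melbourne. Central limit theorems and suppression of anomalous diffusion for systems with symmetry. arXiv:1404.0770.

\bibitem{Hen} D. Henry. {\it Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M.W. Hirsch, C.C. Pugh and M. Shub. {\it Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem{NMA} M. Nicol, I. Melbourne and P. Ashwin. Euclidean extensions of dynamical systems. {\it Nonlinearity} {\bf 14} (2001), 275--300.

\bibitem{PP} W. Parry and M. Pollicott. Zeta functions and the periodic orbit structure of hyperbolic dynamics. {\it Ast\'erisque} {\bf 187--188} (1990).

\bibitem{Pol} P. Pol\'a\v{c}ik. Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. {\it J. Differential Equations} {\bf 89} (1991), 244--271.

\bibitem{SSW} B. Sandstede, A. Scheel and C. Wulff. Dynamics of spiral waves on unbounded domains using center-manifold reductions. {\it J. Differential Equations} {\bf 141} (1997), 122--149.

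\bibitem{Sin} Ya.G. Sinai. Gibbs measures in ergodic theory. {\it Russian Math. Surveys} {\bf 27} (1972), no. 4, 21--69.

\bibitem{TZ} D. Turaev and S. Zelik. Analytical proof of space-time chaos in Ginzburg--Landau equations. {\it Discrete Contin. Dyn. Syst.} {\bf 28} (2010), 1713--1751.

\bibitem{Vak} S. Vakulenko. Complex attractors and patterns in reaction-diffusion systems. {\it J. Dynam. Differential Equations} {\bf 30} (2018), 175--207.

\bibitem{VI} A. Vanderbauwhede and G. Iooss. Center manifold theory in infinite dimensions. {\it Dynamics Reported (N.S.)} {\bf 1} (1992), 125--163.

\bibitem{Win} A.T. Winfree. Varieties of spiral wave behavior: an experimentalist's approach to the theory of excitable media. {\it Chaos} {\bf 1} (1991), 303--334.

\bibitem{Yan} E. Yanagida. Mini-maximizers for reaction-diffusion systems with skew-gradient structure. {\it J. Differential Equations} {\bf 179} (2002), 311--335.

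\end{thebibliography}

\end{document}
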